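# Stable domain walls from the breaking of $S_4$ and other discrete flavor symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacua left by the breaking of $S_4$ flavor symmetry form an octahedron, a cube or a cuboctahedron, and it has been proposed that the domain walls are the edges of these solids. We determine analytically when this is true. For any finite flavor group, we consider a renormalizable potential for one irreducible multiplet whose vacua come in pairs $\pm a$. We prove that if the radial flavon is the lightest, then every pair of vacua is joined by a stable wall. For the octahedron, the cube and their analogues in every dimension, we prove the converse in the absence of a cubic term: the stable walls are the edges if and only if the radial flavon is not strictly the lightest. The proof bounds the tension of all wall profiles, with no symmetry ansatz. For the cuboctahedron, we give a potential of the lowest possible degree with an exact edge wall. We prove that its stable walls are the edges precisely when one coupling reaches a finite threshold.

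## I. Introduction

Non-Abelian discrete groups are a standard tool for explaining lepton mixing. They must be broken by flavon fields, and the breaking leaves degenerate vacua separated by domain walls (DWs) [1,2]. The junctions of the resulting network, its decay and its gravitational wave signal all depend on which pairs of vacua can share a stable wall. Jueid, Loualidi, Nasri and Ouahid [3] proposed a geometric answer for $S_4$. They showed that the vacua of the patterns $S_4\to K_4$, $Z_3$ and $Z_2$ are the vertices of an octahedron, a cube and a cuboctahedron, and they identified the DWs with the edges. This identification makes no use of the field equations.

The dynamics has been studied model by model. The even quartic potential of an $S_4$ triplet is the cubic anisotropy model of Refs. [4,5]. Avelino et al. [6] gave, for two and three fields, coupling ranges in which diagonal walls split into edge walls, and supported them with simulations. They also asserted the splitting for the hypercube at repulsive coupling. Fu et al. [7] computed the five types of wall of the $S_4$ triplet, mostly numerically, and compared their tensions. Later work treats $A_4$ [8], and $\Delta(27)$, $\Delta(54)$ and $\Sigma(36\times3)$ [9]. In Refs. [6–8], stability is decided by comparing particular solutions, which does not exclude a lighter profile of another shape. We know of no criterion valid for a general group, and of no stability analysis for the cuboctahedral pattern of Ref. [3].

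In this work, we prove three results.

1. For any finite group, a condition on the flavon masses alone makes all pairs of vacua share stable walls (Theorem 1).
2. For cubic anisotropy with any number of fields, this condition is also necessary. When it fails, the stable walls are exactly the edges (Theorem 2). The thresholds for two and three fields are those reported in Refs. [6,7]; what is new is the proof, which covers all profiles and all dimensions.
3. For the cuboctahedron, both outcomes occur in one sextic model, on the two sides of a sharp threshold (Theorem 3).

The paper is organized as follows. Sec. II defines the wall graph, derives the general criterion and treats the three breaking patterns. Sec. III draws consequences for the DW problem, and Sec. IV concludes. Two inequalities are proved in the appendices.

## II. Breaking of $S_4$ symmetry and stable domain walls

We first fix the breaking patterns and the meaning of stability. We then give the criterion for a general group and apply it to $S_4$. Throughout, the walls are classical and planar, and the kinetic terms are canonical.

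### A. Breaking patterns and the wall graph

We use the real basis in which $\mathcal S=\mathrm{diag}(1,-1,-1)$ and $\mathcal T$ permutes the components cyclically. The generator $\mathcal U$ exchanges $\phi_2$ and $\phi_3$, with an overall minus sign for $\mathbf 3$ and a plus sign for $\mathbf 3'$, in the labeling of Ref. [3]. The three patterns are:

*(a)* $S_4\to K_4$: a $\mathbf 3'$ along $(1,0,0)$, with 6 vacua.

*(b)* $S_4\to Z_3$: a $\mathbf 3$ along $(1,1,1)$, with 8 vacua.

*(c)* $S_4\to Z_2$: a $\mathbf 3$ along $(1,1,0)$, with 12 vacua.

The general renormalizable potential of a real triplet is [7,8]

$$
V=V(0)-\frac{\mu^2}{2}|\phi|^2+\frac{g_1}{4}|\phi|^4+\frac{g_2}{2}\sum_{i<j}\phi_i^2\phi_j^2+\kappa\,\phi_1\phi_2\phi_3 . \tag{1}
$$

The last term is allowed only for $\mathbf 3'$, and any shaping symmetry containing $\phi\to-\phi$ forbids it. We write $\beta=g_2/g_1$.

More generally, let $V\ge0$ be a polynomial on $\mathbb R^n$ that tends to infinity with $|\phi|$. We assume that its zeros, the vacua, are finite in number and have positive definite mass matrices. A *static wall* is a solution of $\phi''=\nabla V$ that tends to distinct vacua as $z\to\pm\infty$. It obeys $\frac12|\phi'|^2=V$, so its tension equals the length

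$$
\ell[\phi]=\int\sqrt{2V(\phi)}\,|d\phi| . \tag{2}
$$

For any other profile, $\ell$ is a lower bound on the energy per unit area. Let $\sigma(a,b)$ be the infimum of $\ell$ over paths from the vacuum $a$ to the vacuum $b$. We say that $a$ and $b$ share a *stable wall* if

$$
\sigma(a,b)<\sigma(a,c)+\sigma(c,b)\quad\text{for every other vacuum } c . \tag{3}
$$

Thus splitting a stable wall costs energy. These pairs form the *wall graph*.

We use one published theorem [10,11]: *if (3) holds, there is a static wall from $a$ to $b$ with tension $\sigma(a,b)$.* A pair that violates (3) splits into two pairs of smaller $\sigma$, and this can be repeated only finitely often. Hence every $\sigma(a,b)$ is the total tension of a chain of stable static walls. In particular, the wall graph is connected.

### B. A criterion for any flavor group

Let $\phi$ transform in a nontrivial representation of a finite group that is irreducible over the reals. By Schur's lemma, a renormalizable symmetry-breaking potential has the form

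$$
V=V(0)-\frac{\mu^2}{2}|\phi|^2+V_3(\phi)+V_4(\phi),\qquad \mu^2>0, \tag{4}
$$

with $V_k$ homogeneous of degree $k$. Assume that $-a$ is a vacuum whenever $a$ is. This is automatic if $V_3=0$, and it is true of all three solids above.

Comparing $V$ and $\nabla V$ at $\pm a$ gives $V_3(a)=0$ and $\nabla V_3(a)=0$. Euler's relation then gives

$$
|a|^2=v^2\equiv 4V(0)/\mu^2,\qquad M^2a=2\mu^2a ,
$$

where $M^2$ is the mass matrix at $a$. Each vacuum therefore has a radial mode of mass $m_r=\sqrt2\,\mu$. Let $m_\perp$ be the smallest mass of the modes orthogonal to it, taken over all vacua.

**Theorem 1.** *If $m_\perp>m_r$, every pair of vacua shares a stable wall.*

The proof makes precise the familiar idea that the force between distant kinks is set by their tails [12]. The directions in which walls enter a vacuum also play a role in the two-field analysis of Ref. [13]. The new ingredient is an identity that fixes the sign of every tail.

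*Step 1: an identity.* Let $\phi$ be any static wall and put $D=v^2-|\phi|^2$. Then

$$
(|\phi|^2)''=4V+2\phi\cdot\nabla V=12V-2V_3-2\mu^2D .
$$

Since $2V_3=V(\phi)-V(-\phi)$, this reads

$$
-D''+m_r^2D=11\,V(\phi)+V(-\phi). \tag{5}
$$

The right side is nonnegative and not identically zero. As $D$ is bounded, it is the convolution of the right side with $e^{-m_r|z|}/2m_r$. Therefore

$$
D(z)\ge C\,e^{-m_r|z|},\qquad C>0 . \tag{6}
$$

This step does not use $m_\perp>m_r$.

*Step 2: the tails.* Suppose $\phi\to c$ as $z\to+\infty$, and write $y=\phi-c$. Fix $m_1$ with $m_r/2<m_1<m_r$. For large $z$,

$$
(|y|^2)''=4V+2y\cdot\nabla V=4\,y\cdot M^2y+O(|y|^3)\ge4m_1^2|y|^2 ,
$$

so $|y|=O(e^{-m_1z})$.

Each transverse mass eigencomponent is a bounded solution of $y_j''=m_j^2y_j+O(e^{-2m_1z})$. Both $m_j$ and $2m_1$ exceed $m_r$, so $y_j=o(e^{-m_rz})$. For the radial component, Eq. (6) gives

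$$
-2c\cdot y=D+|y|^2\ge Ce^{-m_rz}.
$$

Hence $y/|y|\to-c/v$. The same argument applies as $z\to-\infty$. All walls thus meet a given vacuum from one direction, the inward radial one.

*Step 3: a shortcut.* Suppose $\sigma(a,b)=\sigma(a,c)+\sigma(c,b)$ for three distinct vacua. Joining the chains from $a$ to $c$ and from $c$ to $b$ gives a shortest path. It contains two static walls that meet at $c$.

On each of these two walls, choose a point at Euclidean distance $\epsilon$ from $c$. By Step 2, the points are $o(\epsilon)$ apart. Near $c$, $\sqrt{2V}$ lies between two positive multiples of $|\phi-c|$. The part of the path between the points passes through $c$, so its length is at least a positive multiple of $\epsilon^2$. The straight segment between them has length $o(\epsilon^2)$. This contradicts minimality and proves the theorem. ∎

The hypothesis can be met in every even model with gapped vacua. Write $V_4=\frac14g_1|\phi|^4+Y(\phi)$, where the minima of $Y$ on the unit sphere are nondegenerate and have value $Y_0$. Let $h>0$ be the least eigenvalue of the spherical Hessian of $Y$ at these minima. The vacuum directions do not depend on $g_1$, while

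$$
v^2=\frac{\mu^2}{g_1+4Y_0},\qquad m_\perp^2=hv^2 .
$$

The wall graph is therefore complete for

$$
0<g_1+4Y_0<h/2 . \tag{7}
$$

For $n\ge2$, the segment from $a$ to $-a$ is never an edge of the vacuum polytope. The edge picture thus fails in the range (7), whatever the group.

### C. DW configurations

#### 1. Introduction

We now take Eq. (1) with $\kappa=0$ and allow any number $n\ge2$ of components. We assume $g_1>0$, $\beta>-n/(n-1)$ and $\beta\neq0$. For $\beta>0$ the vacua form a cross-polytope, the $n$-dimensional octahedron. For $\beta<0$ they form a hypercube. The mass ratios are

$$
\frac{m_\perp^2}{m_r^2}=\frac\beta2\quad(\beta>0),\qquad\quad
\frac{m_\perp^2}{m_r^2}=\frac{-\beta}{n+(n-1)\beta}\quad(\beta<0). \tag{8}
$$

**Theorem 2.** *Let $n\ge2$.*

*(i) If $-1\le\beta\le2$, that is, if $m_\perp\le m_r$, the stable walls are exactly the edges of the polytope. For any two vacua, $\sigma$ is the edge tension times the number of edges on a shortest edge path between them.*

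*(ii) Otherwise, every pair of vacua shares a stable wall.*

Part (ii) follows from Theorem 1 and Eq. (8). For part (i), it suffices to show that no pair other than an edge is stable. Indeed, the wall graph is connected and all edges are related by symmetries of $V$, so all edges are then stable. The formula for $\sigma$ follows from the chain property.

We set $\mu=g_1=1$ and $g=1+\beta$. The quartic part of $V$ is then $\frac14\sum_i\phi_i^4+\frac g2\sum_{i<j}\phi_i^2\phi_j^2$.

#### 2. DWs for $S_4\to K_4$ breaking

For $\beta>0$ the vacua are $\pm e_i$, and

$$
V=\tfrac14(|\phi|^2-1)^2+\tfrac\beta2\sum_{i<j}\phi_i^2\phi_j^2 .
$$

The map $\phi\mapsto(\phi_1,\sqrt{\phi_2^2+\dots+\phi_n^2},0,\dots,0)$ increases neither $V$ nor $|d\phi|$. It fixes $\pm e_1$ and $e_2$. Hence $\sigma(e_1,e_2)$ and $\sigma(e_1,-e_1)$ equal their values for $n=2$.

For $n=2$ we use the known rotation $\chi_\pm=(\phi_1\pm\phi_2)/\sqrt2$ [6,7]. The quartic part becomes

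$$
\frac{1+g}{2}\Big[\tfrac14(\chi_+^4+\chi_-^4)+\tfrac{\tilde g}2\chi_+^2\chi_-^2\Big],\qquad \tilde g=\frac{3-g}{1+g}.
$$

The range $0<\beta\le2$ corresponds to $0\le\tilde g<1$. Up to rescaling, this is the two-dimensional hypercube, which is treated independently in the next subsection. The result there gives $\sigma(e_1,-e_1)=2\sigma(e_1,e_2)$, so opposite vacua share no stable wall. The octahedron thus has 12 stable walls for $\beta\le2$ and 15 for $\beta>2$.

Theorem 1 also applies with the cubic term. At $e_1$, the transverse squared masses are $\beta\pm\kappa$ in the present units. Whenever the six points $\pm e_i$ are the only vacua, all 15 walls are stable if

$$
\beta>2+|\kappa|/(\mu\sqrt{g_1}) , \tag{9}
$$

where we have restored the units.

#### 3. DWs for $S_4\to Z_3$ breaking

For $\beta<0$, we rescale $\phi$ and $z$ so that the vacua are $(\pm1,\dots,\pm1)$. Then

$$
V=\tfrac14Q,\qquad Q=(1-g)\sum_iw_i^2+g\Big(\sum_iw_i\Big)^2,\qquad w_i=1-\phi_i^2 . \tag{10}
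$$

Let $\sigma_k$ be the value of $\sigma$ for vacua that differ in $k$ signs. Following edges gives $\sigma_k\le k\sigma_1$. For $g=0$ the fields decouple and equality holds, so pairs with $k\ge2$ are not stable.

For $0<g<1$ we prove the following statement:

*Every static wall that flips $k\ge2$ signs has tension strictly greater than $k\sigma_1$.*

A stable pair would have a static wall of tension $\sigma_k\le k\sigma_1$, so this statement completes Theorem 2.

The difficulty is that the components that do not flip can rise above their vacuum value and lower the energy. Several kinks might profit from sharing this excess. We divide the excess among them and show that they gain nothing.

Let $\phi$ be a static wall, and define

$$
p_i=\max(w_i,0),\qquad P=\sum_ip_i,\qquad N=\sum_i\max(-w_i,0),\qquad \nu=n-1 .
$$

By Eq. (6), $P-N=D>0$ everywhere. Hence $t=N/P$ is locally Lipschitz and $0\le t<1$. For each $i$, define a path $\psi^{(i)}$ by

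$$
\psi^{(i)}_i=\mathrm{sgn}(\phi_i)\sqrt{1-p_i},\qquad \psi^{(i)}_j=\sqrt{1+tp_i/\nu}\quad(j\ne i). \tag{11}
$$

Its $i$th component is $\phi_i$ clipped to $[-1,1]$. If $\phi_i$ flips, this path joins adjacent vacua, so $\ell[\psi^{(i)}]\ge\sigma_1$. Along it, $Q$ takes the value

$$
Q_i=q\,p_i^2,\qquad q=(1-g)\Big(1+\frac{t^2}{\nu}\Big)+g(1-t)^2 .
$$

In Appendix A we prove that, for almost every $z$,

$$
\sum_i\sqrt{Q_i}\,\big|\psi^{(i)\prime}\big|\le\sqrt{Q-g(1-t)^2(1-t^2)\,\Pi}\;|\phi'|,\qquad \Pi=\sum_{i\ne j}p_ip_j . \tag{12}
$$

The open sets $\{p_i>0\}$ cover the real line, because $P>0$. At least two of them are nonempty, because a flipping component has a zero. Since the line is connected, two of them overlap, and $\Pi>0$ on an interval. There $\phi'\neq0$, since $D>0$ keeps $\phi$ away from the vacua.

Integrating Eq. (12) therefore gives

$$
\ell[\phi]>\sum_i\ell[\psi^{(i)}]\ge k\sigma_1 .
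$$

This proves Theorem 2. ∎

The cube thus has 12 stable walls for $-1\le\beta<0$, and 28 for $-3/2<\beta<-1$.

#### 4. DWs for $S_4\to Z_2$ breaking

The isolated vacua of Eq. (1) with $\kappa=0$ never form a cuboctahedron. The triplet $\mathbf 3$ has no invariant of degree five, so this pattern needs degree at least six. We take

$$
V=\frac12\sum_{i=1}^3\phi_i^2(1-\phi_i^2)^2+\lambda\,(|\phi|^2-2)^2,\qquad\lambda>0 . \tag{13}
$$

Its vacua are the twelve permutations of $(\pm1,\pm1,0)$, with squared masses $1$, $4$ and $4+16\lambda$. Up to symmetries of $V$, pairs of vacua are classified by their angle. The angle is $60^\circ$ for an edge, $90^\circ$ for a diagonal of a square face, or else $120^\circ$ or $180^\circ$.

**Theorem 3.** *For every $\lambda>0$, the 24 edges are stable with tension $1/2$, and the $120^\circ$ pairs are not stable. There is a number $\lambda_*$, with*

$$
29/160\le\lambda_*\le7,
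$$

*such that the stable walls are exactly the edges if and only if $\lambda\ge\lambda_*$. For $\lambda<29/160$, the twelve square diagonals are also stable.*

*The edges.* The Cauchy–Schwarz inequality gives a bound of Bogomolny type [14]:

$$
\sqrt{2V}\,|d\phi|\ge\sum_i|\phi_i(1-\phi_i^2)|\,|d\phi_i|,\qquad\text{so}\qquad\sigma(a,b)\ge\tfrac14\sum_i|a_i-b_i| . \tag{14}
$$

Hence $\sigma_{60},\sigma_{90}\ge1/2$ and $\sigma_{120},\sigma_{180}\ge1$. Now consider

$$
\phi(z)=\Big(1,\ \frac1{\sqrt{1+e^{2z}}},\ \frac1{\sqrt{1+e^{-2z}}}\Big). \tag{15}
$$

Its last two components are $\phi^6$ kinks [15]. It lies on the sphere $|\phi|^2=2$, where the $\lambda$ term and its gradient vanish. It is therefore an exact solution for every $\lambda$, and it saturates Eq. (14). Thus $\sigma_{60}=1/2$. Any detour through a third vacuum costs at least $1$, so the edges are stable.

*The other pairs.* The $90^\circ$, $120^\circ$ and $180^\circ$ pairs are joined by shortest edge paths of two, two and three edges. Therefore $\sigma_{120}=1=2\sigma_{60}$, and the $120^\circ$ pairs are not stable. We also have $\sigma_{90}\le1$ and $\sigma_{180}\le3/2$.

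A square diagonal is stable exactly when $\sigma_{90}<1$. If $\sigma_{90}=1$, opposite vacua share a stable wall exactly when $\sigma_{180}<3/2$. The wall graph is thus the edge graph if and only if

$$
\sigma_{90}=1\quad\text{and}\quad\sigma_{180}=3/2 . \tag{16}
$$

*The threshold.* For $\lambda'>\lambda$ we have $V_\lambda\le V_{\lambda'}\le(\lambda'/\lambda)V_\lambda$. Both tensions are therefore continuous and nondecreasing in $\lambda$. In Appendix B we prove Eq. (16) for $\lambda=7$. It follows that Eq. (16) holds on a closed half-line $\lambda\ge\lambda_*$, with $\lambda_*\le7$.

Finally, the straight path $(1,s,0)$ and the Cauchy–Schwarz inequality give

$$
\sigma_{90}\le\int_{-1}^1(1-s^2)\sqrt{s^2+2\lambda}\,ds\le\Big[\frac43\Big(\frac4{15}+\frac{8\lambda}3\Big)\Big]^{1/2}.
$$

The right side is less than $1$ for $\lambda<29/160$. This proves the theorem. ∎

The radial mode is the heaviest for every $\lambda$ in this model. A heavy radial mode alone therefore does not guarantee the edge picture for a sextic potential.

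## III. Consequences for the DW problem

The wall graph restricts the junctions of the network. Three stable walls can meet only if their three vacua form a triangle in the graph. The edge graph of the cube is bipartite, so for $-1\le\beta<0$ every junction of stable walls has an even number of legs. Under the hypothesis of Theorem 1, every triple of vacua obeys strict triangle inequalities, so its three tensions can balance at a Y-shaped junction. These facts agree with the simulations of Ref. [6].

Removing the network requires a bias among the vacua. Ref. [3] uses for this purpose a dimension-five operator that transforms as $\mathbf 1'$. Such an operator preserves $A_4$. The stabilizer of a cuboctahedral vacuum contains an odd permutation, so $A_4$ acts transitively on the twelve vacua, and they remain degenerate. The same obstruction is known for anomaly-induced biases [16].

A small linear term $-\varepsilon\,\hat n\cdot\phi$, with generic $\hat n$, does separate all the vacuum energies. In each $S_4$ case settled above, the wall graph contains the edges of the solid. On the edge graph of a convex polytope, every local minimum of a linear function is global. Each false vacuum therefore shares a stable wall with a vacuum of lower energy.

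The usual estimate of the annihilation time of a wall is $\sigma/\Delta V$, where $\Delta V$ is the energy difference across it [17]. For the cube with a linear bias, this ratio takes three values when $-1\le\beta<0$, and up to thirteen when $\beta<-1$. The resulting gravitational wave spectrum depends on the evolution of the network, which we do not address.

## IV. Summary and Conclusions

We have replaced the identification of DWs with the edges of a solid by proven conditions on the couplings. For one $S_4$ triplet, with $\kappa=0$ in the first two rows, the results are:

| Pattern | Solid | Only edges are stable | Other walls are stable |
|---|---|---|---|
| $S_4\to K_4$ | octahedron | $0<\beta\le2$ (12 walls) | $\beta>2$ (all 15) |
| $S_4\to Z_3$ | cube | $-1\le\beta<0$ (12 walls) | $-3/2<\beta<-1$ (all 28) |
| $S_4\to Z_2$, Eq. (13) | cuboctahedron | $\lambda\ge\lambda_*$ (24 walls) | $\lambda<\lambda_*$ |

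The two thresholds in $\beta$ are the same physical condition, $m_\perp=m_r$, and they hold for every number of fields. For any finite group, under the assumptions of Sec. II B, a strictly lightest radial flavon makes the wall graph complete.

Three questions remain open. We have bounded $\lambda_*$ but not computed it. With a cubic term, Eq. (9) is only a sufficient condition. Finally, our notion of stability is energetic, and we have not classified metastable walls.

## Appendix A: The splitting inequality

We prove Eq. (12). Fix a point $z$ at which all the functions are differentiable and $\phi_j'=0$ whenever $w_j=0$. This excludes only a set of measure zero.

Let $A=\{i:p_i>0\}$ and $s=|A|\ge1$. Sums run over $A$ unless stated otherwise, and indices outside $A$ do not contribute to the left side of Eq. (12). Put $\theta_i=p_i/P$.

For $i\in A$, Eq. (11) gives

$$
|\psi^{(i)\prime}|^2=\phi_i'^2+\frac{[(tp_i)']^2}{4(\nu+tp_i)} .
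$$

Hence there are numbers $\alpha_i,\gamma_i$ such that

$$
\sqrt{Q_i}\,|\psi^{(i)\prime}|=\alpha_i\phi_i'+\tfrac12\gamma_i(tp_i)',\qquad\alpha_i^2+(\nu+tp_i)\gamma_i^2=qp_i^2 . \tag{A1}
$$

Define $\bar\gamma=\sum\theta_i\gamma_i$ and $\delta_i=\gamma_i-\bar\gamma$. We have

$$
(tp_i)'=tp_i'+\theta_i(N'-tP'),\qquad p_i'=-2\phi_i\phi_i',\qquad N'=2\sum_{j\notin A}\phi_j\phi_j' .
$$

The left side of Eq. (12) therefore equals $\xi\cdot\phi'$, where

$$
\xi_i=\alpha_i-t\phi_i\delta_i\quad(i\in A),\qquad\xi_j=\bar\gamma\phi_j\quad(j\notin A).
$$

It suffices to show that

$$
Q-|\xi|^2\ge g(1-t)^2(1-t^2)\,\Pi . \tag{A2}
$$

If $s=n$, then $t=0$ and $q=1$. In that case $|\xi|^2\le\sum p_i^2=Q-g\Pi$, as required. From now on, let $s<n$.

*Upper bound on $|\xi|^2$.* Define

$$
\Lambda=\sum_{j\notin A}\phi_j^2+t^2\sum\phi_i^2=n-s+\sum(tp_i+t^2\phi_i^2).
$$

Since $p_i+\phi_i^2=1$, each term of the last sum lies between $t^2$ and $1$. Consequently,

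$$
\Lambda-t^2\phi_i^2\le\nu+tp_i,\qquad\Lambda\ge n-s+st^2\ge(n-s)\Big(1+\frac{t^2}\nu\Big). \tag{A3}
$$

Equations (A1) and (A3) give $\alpha_i^2\le qp_i^2-(\Lambda-t^2\phi_i^2)\gamma_i^2$. We expand $|\xi|^2$ and use $\gamma_i^2+\delta_i^2-\bar\gamma^2=2\gamma_i\delta_i$ to find

$$
|\xi|^2\le q\sum p_i^2-\Lambda\Big(\sum\gamma_i^2-\bar\gamma^2\Big)+2\sum b_i\delta_i,\qquad b_i=t^2\phi_i^2\gamma_i-t\phi_i\alpha_i . \tag{A4}
$$

By $|\phi_i|\le1$, Eq. (A1) and the Cauchy–Schwarz inequality,

$$
|b_i|\le Bp_i,\qquad B^2=t^2\Big(1+\frac{t^2}\nu\Big)q .
$$

Write $d_{ij}=\gamma_i-\gamma_j$. Then

$$
\sum\gamma_i^2-\bar\gamma^2=\sum_{i<j}\big[\theta_i\theta_jd_{ij}^2+\theta_j\gamma_i^2+\theta_i\gamma_j^2\big]\ge2\sum_{i<j}\theta_i\theta_jd_{ij}^2 ,
$$

because $\theta_j\gamma_i^2+\theta_i\gamma_j^2\ge\theta_i\theta_jd_{ij}^2/(\theta_i+\theta_j)$ and $\theta_i+\theta_j\le1$. Also,

$$
\sum b_i\delta_i=\sum_{i<j}(\theta_jb_i-\theta_ib_j)\,d_{ij}\le2BP\sum_{i<j}\theta_i\theta_j|d_{ij}| .
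$$

We insert both estimates in Eq. (A4) and use $4BP|d|-2\Lambda d^2\le2B^2P^2/\Lambda$. With Eq. (A3), this gives

$$
|\xi|^2\le q\sum p_i^2+\frac{B^2}\Lambda\,\Pi\le q\sum p_i^2+\frac{t^2q}{n-s}\,\Pi . \tag{A5}
$$

*Lower bound on $Q$.* The $n-s$ numbers $w_j$ with $j\notin A$ sum to $-tP$. Hence

$$
Q\ge(1-g)\Big(\sum p_i^2+\frac{t^2P^2}{n-s}\Big)+g(1-t)^2P^2 .
$$

We now use

$$
P^2=\sum p_i^2+\Pi,\qquad \frac1{n-s}-\frac1\nu=\frac{s-1}{\nu(n-s)},\qquad (s-1)\sum p_i^2\ge\Pi ,
$$

and obtain

$$
Q\ge q\sum p_i^2+\Big[\frac{(1-g)\,t^2(1+1/\nu)}{n-s}+g(1-t)^2\Big]\Pi . \tag{A6}
$$

Subtract Eq. (A5) from Eq. (A6). The terms proportional to $1-g$ leave a nonnegative remainder, because $t<1$. The terms proportional to $g$ leave $g(1-t)^2[1-t^2/(n-s)]\,\Pi$. Since $n-s\ge1$, Eq. (A2) follows. ∎

## Appendix B: The cuboctahedron at $\lambda=7$

We show that $\sigma_{90}\ge1$ and $\sigma_{180}\ge3/2$. Write $\phi=\rho u$ with $|u|^2=2$ and $\rho\ge0$, and define

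$$
x_i=u_i^2,\qquad w_i=1-x_i,\qquad U=\sum_ix_iw_i^2,\qquad\Delta=w_1w_2w_3 .
$$

Note that $\sum_i w_i=1$ and $|w_i|\le1$.

*Reduction to the sphere.* The $\lambda$ term alone gives $\sqrt{2V}|d\phi|\ge4\sqrt\lambda\,|1-\rho^2|\,|d\rho|$. A path between vacua that reaches $\rho=0.7$ therefore has length at least

$$
8\sqrt7\int_{0.7}^1(1-\rho^2)\,d\rho=0.648\sqrt7>3/2 .
$$

We may thus assume that $r=\rho^2\ge0.49$ along the path.

With $S_k=\sum_ix_i^k$, we have

$$
2Vr=F(r)+8\lambda r(r-1)^2,\qquad F(r)=2r^2-2S_2r^3+S_3r^4 .
$$

Using $S_1=2$, one finds $F(1)=U$ and $F'(1)=-12\Delta$. The Cauchy–Schwarz inequality gives $S_3\ge S_2^2/2$, so $F''\ge6(rS_2-1)^2-2\ge-2$. Since $8\lambda r-1>24$,

$$
2Vr\ge U-12\Delta(r-1)+24(r-1)^2\ge U-\tfrac32\Delta^2\equiv\tilde U .
$$

Also $|d\phi|^2\ge r|du|^2$. It therefore suffices to bound $\int\sqrt{\tilde U}\,|du|$ for paths on the sphere.

*The $90^\circ$ pair.* Let $y=x_1x_2/2$. Its gradient tangent to the sphere satisfies

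$$
|\nabla_Ty|^2=x_1x_2(x_1+x_2-2x_1x_2)=U-2w_1^2w_2^2\le\tilde U ,
$$

where the second equality uses $x_3=2-x_1-x_2$. In particular, $\tilde U\ge0$. On a path from $(1,1,0)$ to $(1,-1,0)$, the function $y$ goes from $1/2$ to $0$ and back to $1/2$. The length is therefore at least $1$.

*The $180^\circ$ pair.* Define the increasing function

$$
f(x)=\tfrac14-\tfrac14(1-x)^2\quad(0\le x\le1),\qquad f(x)=\tfrac14+\tfrac18(x-1)^2\quad(1\le x\le2).
$$

We claim that on the sphere

$$
\sum_i|df(x_i)|\le\sqrt{\tilde U}\,|du| . \tag{B1}
$$

The left side equals $\zeta\cdot du$ for suitable signs in $\zeta_i=\pm\,df(x_i)/du_i$. There are two cases.

- Suppose that one coordinate exceeds $1$, say $x_1>1$. Then $|\zeta|^2=U-\frac34x_1w_1^2$. The numbers $w_2,w_3$ are positive with sum $x_1\le2$, so $2w_2^2w_3^2\le x_1^4/8\le x_1$. Hence $|\zeta|^2\le\tilde U$.

- Suppose that all $w_i\ge0$. The tangential part of $\zeta$ has squared norm $U-\frac12\big(\sum_i\pm x_iw_i\big)^2$. We have $x_iw_i=w_i(w_j+w_k)$, where $i,j,k$ are distinct. The signed sum therefore has modulus $2w_iw_j$ for some $i\ne j$, or $2\sum_{i<j}w_iw_j$. Each of these is at least $2\Delta$, so the squared norm is at most $U-2\Delta^2\le\tilde U$.

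This proves Eq. (B1).

Consider now a path from $(1,1,0)$ to $(-1,-1,0)$. Each $f(x_i)$ returns to its initial value, so its total variation is at least twice its range. Both $x_1$ and $x_2$ vanish somewhere. If $x_3$ reaches $1$, each of the three ranges is at least $1/4$, and the length is at least $3/2$.

Otherwise, let $\max x_3=1-\delta$ with $\delta>0$. Then $x_1\ge1+\delta$ where $x_2=0$, and $x_2\ge1+\delta$ where $x_1=0$. By Eq. (B1), the length is at least

$$
4\Big(\frac14+\frac{\delta^2}8\Big)+2\Big(\frac14-\frac{\delta^2}4\Big)=\frac32 .
$$

This proves Eq. (16) for $\lambda=7$. ∎
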